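\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Ram}{\mathrm{Ram}}
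\newcommand{\Higgs}{\mathbf{Higgs}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}

\title[Mirror symmetry for surface operators]{Mirror symmetry for the surface operators of symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we construct a dual for every tame surface operator of $\Sp_{2n}$, $\SO_{2n+1}$ and $\SO_{2n}$. We show that the Hitchin system attached to any cover of a conjugacy class has a Strominger--Yau--Zaslow mirror in the sense of Hausel and Thaddeus. The mirror is the Hitchin system of an explicit cover of a conjugacy class of the Langlands dual group, with an explicit gerbe. We then prove that the dual of a rigid class is rigid once this gerbe is taken into account. This solves the duality problem of Gukov and Witten for these groups at the level of generic Hitchin fibers, including the rigid classes that have no partner among the rigid classes of the dual group.
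\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Gukov and Witten \cite{GW08,GW10} attach a \emph{surface operator} to a conjugacy class of a complex simple group $G$. On a curve with a marked point, it prescribes the singularity of a Higgs bundle, and so defines a Hitchin system. S-duality predicts that this system is mirror to the system of some surface operator of the Langlands dual group $G^\vee$. The problem is to find that operator.

The essential case is that of \emph{rigid} classes, which are not induced from Levi subgroups. Rigid operators should have rigid duals. But there is no bijection between the rigid classes of $\SO_{2n+1}$ and of $\Sp_{2n}$: up to the center, there are nine in $\SO_9$ and eight in $\Sp_8$. The mismatch was found in \cite{GW10} and studied by Wyllard \cite{Wyl09}. Duality maps have been proposed by comparing numerical invariants of partitions \cite{Wyl09,LS17}, most recently by allowing non-rigid duals \cite{Ex25}. To our knowledge, these proposals have not been shown to give mirror Hitchin systems.

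On the geometric side, mirror symmetry of Hitchin systems without marked points is due to Hausel--Thaddeus \cite{HT03}, Hitchin \cite{Hit07} and Donagi--Pantev \cite{DP12}. Wang, Wen and Wen \cite{WWW24} proved it for parabolic Hitchin systems of types B and C, where the residue lies in a Richardson orbit. Their work, like that of Fu--Ruan--Wen \cite{FRW24}, shows that covers of orbits must be allowed. In \cite{WWW25} they described the generic fibers for all nilpotent orbits of type D and found that the fiber is self-dual exactly when the orbit is special. This leaves open what the mirror of a non-special orbit is, and what happens for classes that are not unipotent. Chua's comparison of the parahoric Kazhdan--Lusztig maps of $G$ with the Kazhdan--Lusztig map of $G^\vee$ \cite{Chu24} suggests that these two questions are related.

\subsection{Main results}

Let $G$ be $\Sp_{2n}$, $\SO_{2n+1}$ or $\SO_{2n}$. By a surface operator $X$ we mean a finite equivariant cover $G/Z'$ of a conjugacy class whose semisimple part has eigenvalues $\pm1$. Such a class is given by a pair of partitions. All rigid classes are of this kind, and the other conjugacy classes give no new generic fibers (Remark~\ref{rem:general}). A \emph{B-field} on $X$ is a central extension of $Z'$ by $\Gm$, that is, an equivariant gerbe.

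On a pointed curve of genus at least two, $X$ defines a stack $\Higgs_X$ of parahoric Higgs bundles, and a B-field defines a gerbe on this stack. As in \cite{WWW25}, the correct base $\bA_X$ is a finite cover of the space of characteristic polynomials.

\begin{theorem}[Theorem~\ref{thm:mirror}]\label{intro:mirror}
For every surface operator $X$ of $G$ there are a surface operator $Y$ of $G^\vee$ and a B-field $\gb$ on $Y$ with $\bA_X=\bA_Y$, such that the following hold over the generic point of the base:
\[
\begin{tikzcd}[column sep=small]
\Higgs_X\ar[dr,dashed]&&(\Higgs_Y,\gb)\ar[dl,dashed]\\
&\bA_X&
\end{tikzcd}
\]
\begin{itemize}
\item[(1)] the fiber of $\Higgs_X$ is a torsor over a Picard stack $\sP$, and the fiber of $\Higgs_Y$ is the dual Picard stack $\sP^\vee$;
\item[(2)] up to a gerbe pulled back from the base, $\gb$ is a commutative extension of $\sP^\vee$ by $B\Gm$;
\item[(3)] the fiber of $\Higgs_X$ is the $\sP$-torsor of splittings of this extension.
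\end{itemize}
\end{theorem}

This is the Hausel--Thaddeus form of SYZ mirror symmetry, in which the torsor on each side is determined by the gerbe on the other. It is the input for twisted Fourier--Mukai duality \cite[Appendix A]{DP08}, \cite[Appendix A]{CZ17}. In particular, the generic fibers of the coarse moduli spaces are, componentwise, torsors over dual abelian varieties.

The partitions of $Y$ are given by a short rule in Section~\ref{sec:dual}. The B-field is made from the Spin covers of orthogonal factors of the centralizer. Such a B-field need not extend to a partial resolution, and this accounts for the mismatch.

\begin{theorem}[Theorem~\ref{thm:rigid}]\label{intro:rigid}
If $X$ covers a rigid conjugacy class, then its dual $(Y,\gb)$ is rigid: it is not induced from a surface operator with B-field of a proper Levi subgroup.
\end{theorem}

For instance, the rigid class $([2^2,1];[1^4])$ of $\Spin_9$ has no partner among the rigid classes of $\Sp_8$. Its dual is the class $([1^2];[2^3])$ with the B-field given by the double cover of $\SO_3$. This class is induced, but the pair is not. See Example~\ref{ex:orphan}.

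Both theorems rest on a description of the generic fiber that is valid over the function field of the base.

\begin{theorem}[Proposition~\ref{prop:galois} and Theorem~\ref{thm:fiber}]
For every surface operator $X$, the generic fiber of $\Higgs_X$ is a torsor over a Picard stack isogenous to the Prym variety of the normalized spectral curve. The base $\bA_X$, the isogeny and the class of the torsor are given explicitly by the two partitions and the cover.
\end{theorem}

The main step is local. We exchange the roles of the coordinate $t$ and the eigenvalue $\lambda$, as in the duality of \cite{AHH90}. A local Higgs bundle then becomes a lattice carrying a pencil of hermitian forms. The lattices we need come from common isotropic subspaces of the pencil, classical objects in the geometry of two quadrics \cite{Rei72}. They play the role of the $\iota$-isotropic subspaces of \cite{WWW24}. A dimension count shows that there are no other lattices.

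Our results concern generic fibers. We do not treat singular fibers, Hodge numbers or exceptional groups, and we always start from an operator $X$ with trivial B-field.

\section{Preliminaries}

Let $\Sigma$ be a smooth projective complex curve of genus $g\ge2$ with canonical bundle $\omega$. Fix a point $q$ and a local coordinate $t$ at $q$. The group $G$ is $\SO_{2n+1}$ (type B) or $\Sp_{2n}$ (type C) with $n\ge2$, or $\SO_{2n}$ (type D) with $n\ge3$. Congruences are modulo $2$. All our fields contain $\CC$, so we ignore signs in discriminants.

\subsection{Surface operators}

Let $\Lambda$ be a lattice in the standard representation of $G$ over $\CC(\!(t)\!)$ with $t\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. The spaces
\[
V^0=\Lambda/t\Lambda^\vee,\qquad V^1=\Lambda^\vee/\Lambda
\]
carry the nondegenerate forms $\Res t^{-1}\langle\,,\rangle dt$ and $\Res\langle\,,\rangle dt$, and $\dim V^1$ is even. We call $0$ and $1$ the two \emph{sides}. The reductive quotient of the stabilizer of $\Lambda$ is $L=\Sp(V^0)\times\Sp(V^1)$ or $L=\mathrm S(\Or(V^0)\times\Or(V^1))$.

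Let $e\in\operatorname{Lie}L$ be nilpotent, with Jordan types $(\bd^0;\bd^1)$ and centralizer $Z\subset L$. Put $A=\pi_0(Z)$. The group $Z$ is also the centralizer of $(1,-1)\exp(e)$ in $G$.

\begin{definition}
A \emph{surface operator} $X$ consists of $L$, $e$ and a subgroup $A'\subset A$. We write $Z'\subset Z$ for the preimage of $A'$, and identify $X$ with the cover $L/Z'$ of the orbit of $e$. A \emph{B-field} on $X$ is a central extension of $Z'$ by $\Gm$.
\end{definition}

Consider torsors $E$ on $\Sigma$ under the group scheme that is $G$ away from $q$ and the stabilizer of $\Lambda$ at $q$. Let $\theta\in H^0(\operatorname{ad}E\otimes\omega(q))$ have residue projecting to the orbit of $e$. The residue reduces the $L$-torsor at $q$ to $Z$. We define $\Higgs_X$ to be the stack of such pairs $(E,\theta)$ with a further reduction to $Z'$. It maps to $BZ'$, so a B-field gives a gerbe on it. Fibers of the Hitchin map are given their reduced structure.

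Call an integer \emph{free} if it is even in type C, or odd in types B and D. Otherwise call it \emph{paired}. Paired parts of $\bd^0$ and $\bd^1$ have even multiplicity. A \emph{vertex} is a positive free part, labeled by its side and counted without multiplicity. Each vertex $v$ has a quadratic multiplicity space $R_v$ on which $Z$ acts. The determinants of these actions identify $A$ with $\FF_2^{\{\text{vertices}\}}$ in type C, and with its even weight subgroup in types B and D \cite[\S6.1]{CM93}. In type C a zero part stands for $0\in A$.

\subsection{Blocks}

Extend both partitions by zeros. The $i$-th \emph{row} is the pair $(x_i,y_i)=(d^0_i,d^1_i)$, and its \emph{sum} is $x_i+y_i$. A row of odd sum has exactly one free entry. A row of even sum is either \emph{free} or \emph{paired}, meaning that both entries are.

On each side, and for each paired value, link the rows with that value two by two, starting from the top. This includes the value $0$ in types B and D. After the zero rows are discarded in types C and D, the rows fall into \emph{blocks} of four kinds.
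\begin{itemize}
\item A \emph{parallel} block is a maximal run of equal rows without links.
\item An \emph{even} block is a maximal run of equal rows linked in pairs on both sides.
\item An \emph{odd} block is a maximal run of equal rows of odd sum linked in pairs.
\item A \emph{series} block is any other connected component of the graph of links.
\end{itemize}
A series block is a path whose links alternate between the sides. Its first and last rows have odd sum and its other rows are paired. In type B the zeros are linked as $(2i,2i+1)$ on side $0$ and as $(2i-1,2i)$ on side $1$. So one series block is infinite, and we call it the \emph{tail}.

The \emph{size} $s_i$ of a row is its sum, lowered by one for the first row of a series block and raised by one for the last row. The positive sizes form a partition $s_1\ge\dots\ge s_r$ of $2n$. The tail is \emph{trivial} if it has no row of positive size; its first row is then row $r+1$, of sum $1$.

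Rows of equal sum are equal. The blocks above a series block have sizes at least the sum of its first row, and those below have sizes at most the sum of its last row. Hence each size occurs in only one block. Let $\beta\subset\{1,\dots,r\}$ be the set of rows in parallel and series blocks. Their sizes are even, and we call them \emph{$\beta$-sizes}. The datum $w=((s_i),\beta)$ is the \emph{fingerprint} of \cite{GW10}, which extends Spaltenstein's description of the Kazhdan--Lusztig map \cite{Spa88}. We put $j(s)=\#\{i\mid s_i>s\}$.

For an integer $j$, let $\sigma(j)$ be the side of the free entry of a row $(x,y)$ with odd sum and $y\equiv j$. Thus $\sigma(j)\equiv j$ in types B and D, and $\sigma(j)\equiv j+1$ in type C. A block $B$ on the rows $a+1,\dots,b$ has \emph{boundaries} $a$ and $b$; for the tail we take $b=r$. We define its \emph{ends} $v^+(B)$ and $v^-(B)$ as follows.
\begin{itemize}
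\item If $B$ is parallel, they are its entries on the sides $\sigma(a)$ and $\sigma(b)$.
\item If $B$ is odd or series, they are the free entries of its first and last rows. We call $B$ \emph{straight} if $v^+(B)$ is on side $\sigma(a)$, or equivalently $v^-(B)$ is on side $\sigma(b)$. Otherwise $B$ is \emph{crossed}.
\end{itemize}
The tail has only the end $v^+$. The pattern of links among the zeros shows that it is straight.

Let $s$ be odd. The boundary $j$ between two consecutive blocks is \emph{tight of level $s$} if neither block is even and $s_j,s_{j+1}\in\{s-1,s,s+1\}$. For this definition a trivial tail has size $0$, and in type C the zero rows count as a parallel block of size $0$. Row $j$ then has sum $s$, or is free of sum $s+1$. Row $j+1$ has sum $s$, or is free of sum $s-1$. So these rows share a free entry on exactly one side. The boundary is \emph{crossed} if this side is not $\sigma(j)$. If one of the two blocks is odd or series, the boundary is crossed exactly when that block is.

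\begin{definition}
Let $\sW$ be the set of odd $s$ such that $s$ is the size of a crossed odd block, or $s\pm1$ is a size in a crossed series block, or $s$ is the level of a crossed tight boundary.
\end{definition}

\begin{lemma}\label{lem:W}
Let $s\in\sW$. Every odd or series block containing one of the sizes $s-1,s,s+1$ is crossed. Every parallel block of size $s\pm1$ has a crossed tight boundary of level $s$. In type B we have $1\notin\sW$.
\end{lemma}

\begin{proof}
The blocks that contain one of these three sizes and are not even are consecutive, and they are separated by tight boundaries of level $s$. If there are three of them, the middle one is odd. So the property of being crossed passes from any one of these boundaries or non-parallel blocks to all of them. In type B with $s=1$, either there are no such blocks or the tail is among them.
\end{proof}

\subsection{The Hitchin base}

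Let $\bH=\bigoplus_{i=1}^nH^0(\omega(q)^{2i})$. In type D, replace the last summand by the space $H^0(\omega(q)^n)$ of Pfaffians. Trivialize $\omega(q)$ near $q$ by $dt/t$ and write
\[
f(t,\lambda)=\lambda^{2n}+a_2\lambda^{2n-2}+\dots+a_{2n}.
\]
Put $S_j=s_1+\dots+s_j$. Let $\bH_w\subset\bH$ be the locus where the Newton polygon of $f$ is the polygon through the monomials $t^j\lambda^{2n-S_j}$, and where the edge polynomial of each even block is a square.

Since $H^1(\omega^m(-q))=0$ for $m\ge2$, a section of $\omega(q)^m$ can be prescribed freely modulo $t^{m+1}$. Our conditions involve only these jets. So $\bH_w$ is irreducible, with one exception. If the type is D and all blocks are even, the leading coefficient of $a_{2n}$ is already a square, and $\bH_w$ has two components. There are then also two $L$-orbits with the given partitions, and the outer automorphism exchanges both. In this case $\bH_w$ denotes one component, and we always match it with the orbit in which the residues constructed in Section~\ref{sec:local} lie.

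Let $\kappa=\CC(\bH_w)$ and let $\Bbbk$ be an algebraic closure. From now on $f$ is the generic point of $\bH_w$. Let $\overline\Sigma$ be the normalization of its spectral curve, with the involution $\iota:\lambda\mapsto-\lambda$.

\begin{lemma}\label{lem:base}
\quad
\begin{itemize}
\item[(1)] Over $q$ the spectral curve has $r$ smooth branches $t=\varphi_i(\lambda)=c_i\lambda^{s_i}+\cdots$. The involution fixes the branches in $\beta$ and exchanges the others in pairs. For $i\ne l$ we have $\ord(\varphi_i-\varphi_l)=\min(s_i,s_l)$, except that the order is $s_i+1$ for a pair in an even block.
\item[(2)] The spectral curve is geometrically irreducible. Away from $q$, the zeros of $a_{2n}$, or of the Pfaffian in type D, are simple and are not zeros of $a_{2n-2}$. The curve is smooth there, apart from nodes at the zeros of the Pfaffian.
\item[(3)] Both $\bH_w$ and the Prym variety of $(\overline\Sigma,\iota)$ have dimension
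\[
d=(g-1)\dim G+\tfrac12(\dim G-\dim Z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) The edge polynomial is general for a $\beta$-size, a general even polynomial for an odd size, and a general square for an even block. A double root on an edge of size $s$ gives a factor $(t-\psi)^2-\Delta$, with $\psi$ and $\Delta$ even in $\lambda$ and $\ord\Delta\ge2s+2$. If $b$ is the lower boundary of the block, the coefficient of $\lambda^{2s+2}$ in $\Delta$ varies with the coefficient of $t^b\lambda^{2n-S_b+2}$ in $f$. The latter is unconstrained, so $\ord\Delta=2s+2$.

(2) We can add sections of $\omega^m(-q)$ to the coefficient of degree $m$. These linear systems have no base points for $m\ge3$, so Bertini's theorems apply.

(3) Let $\alpha$ be the number of exchanged pairs, and $\alpha_0$ the number of those in even blocks. The delta invariant over $q$ is $\delta=\alpha_0+\sum(i-1)s_i$. We claim that in types B and C all three numbers equal
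\[
d_0=n^2(2g-1)+n(g-1)-\tfrac12(\delta+\alpha),
\]
and that in type D they equal $d_0-n(2g-1)+r/2$.

In types B and C, the space $\bH$ has dimension $n(n+1)(2g-1)-n(g-1)$. The polygon imposes $\frac12\sum is_i+\frac12(\alpha-\alpha_0)$ conditions and the squares impose $\alpha_0$. This leaves $d_0$. Replacing $a_{2n}$ by the Pfaffian subtracts $n(2g-1)-r/2$.

The Prym variety has dimension $\frac12(g(\overline\Sigma)-1)+\frac14|\Ram|$, where $\Ram$ is the fixed locus of $\iota$. In types B and C,
\[
g(\overline\Sigma)-1=2n(g-1)+n(2n-1)(2g-1)-\delta,\qquad|\Ram|=2n(2g-1)-2\alpha.
\]
In type D there are $n(2g-1)-r/2$ further nodes, and $|\Ram|=r-2\alpha$.

Finally, $2\dim Z$ is $\sum(2i-1)(x_i+y_i)$ plus (type C) or minus (types B, D) the number of odd entries \cite[\S6.1]{CM93}. Summing over blocks gives $\dim Z=\delta+n+\alpha$ in types B and C, and $\dim Z=\delta+n+\alpha-r$ in type D. The claim follows.
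\end{proof}

Put $p_j=c_1\cdots c_j$. If $s_j>s_{j+1}$, then $\pm1/p_j$ is the coefficient of $t^j\lambda^{2n-S_j}$ in $f$, so $p_j\in\kappa$. For an even block with boundaries $a,b$, the ratio $p_b/p_a$ is a square. In type D, $p_r$ is a square. Define
\[
\kappa_w=\kappa\bigl(\sqrt{p_{j(s)}}\ :\ s>0\text{ even and not a $\beta$-size}\bigr).
\]
If a boundary $j$ is not tight, then $\sqrt{p_j}\in\kappa_w$. Indeed, apart from the cases $j=0$, and $j=r$ in type D, either $j$ bounds an even block or an even number lies strictly between $s_{j+1}$ and $s_j$.

\section{Local Higgs Bundles}\label{sec:local}

\subsection{Hermitian forms}

Fix a theta characteristic. Over $\Sigma\setminus q$, the Hitchin section gives a $G$-Higgs bundle defined over $\kappa$ with invariants $f$. Let $(V,\gamma\,dt/t)$ be its restriction to the punctured disc at $q$. We work over $\Bbbk$ and keep track of $\kappa$-structures.

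For a highest weight vector $v$, the first nonzero term of the sequence $\langle\gamma^iv,v\rangle$ is a constant times $t^i$. It occurs for $i=2n$, $2n-1$, $2n-2$ in types B, C, D. It follows that $v$ is cyclic, and that the form on polynomials in $\gamma$ is the sum of the residues of $u\,\overline{u'}\,\nu\,d\lambda/f$. Here the bar denotes $\iota$, and $\nu=t^{2n}/\lambda$, $t^{2n-1}$, $t^{2n-2}\lambda$ respectively. Put
\[
W=\Bbbk(\!(t)\!)[\lambda]/(f)=\bigoplus_{i=1}^rW_i,\qquad W_i=\Bbbk(\!(\lambda)\!),
\]
where $\gamma$ acts by $\lambda$, and $t$ acts on $W_i$ by $\varphi_i$. Then $V=W$ in types C and D. In type B we have $V=W\oplus V_0$, where $V_0=\ker\gamma$ is a line with form $\langle p_rt^r\rangle$. After rescaling $W$ by powers of $t$ and $\lambda$, we may take $\nu=t$ in type C and $\nu=\lambda$ in types B and D.

Regard $W$ as a vector space over $\Bbbk(\!(\lambda)\!)$, and define
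\[
h_1(u,u')=\sum_{i=1}^r\bigl(u\,\overline{u'}\,\nu/f_t\bigr)_i,\qquad h_0(u,u')=h_1(t^{-1}u,u'),
\]
where $f_t=\partial f/\partial t$. These forms are hermitian in type C and skew-hermitian otherwise.

For either form, a $\Bbbk[\![\lambda]\!]$-lattice is an orthogonal sum of constituents whose Gram matrices are $\lambda^m$ times an invertible matrix; compare \cite{Jac62}. We call the numbers $m$, with multiplicities, the \emph{exponents} of the lattice. The leading term of a constituent is its \emph{residue form}. It is symmetric if $m$ is free and alternating if $m$ is paired. Hence paired exponents have even multiplicity. For a lattice defined over $\kappa$, the product of the discriminants of the symmetric residue forms is the leading coefficient of the determinant of the form, modulo squares.

\begin{lemma}\label{lem:dictionary}
Let $\Lambda\subset W$ have exponents $y_i\ge0$ for $h_1$ and $-x_i\le0$ for $h_0$. Then $\Lambda$ is a $\Bbbk[\![t]\!]$-lattice with $t\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$. The Jordan types of $\gamma$ are $(x_i)$ and $(y_i)$, and the spaces $R_v$ are the corresponding residue forms.
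\end{lemma}

\begin{proof}
On each branch $dt/f_\lambda=-d\lambda/f_t$, so $\Res_t\langle u,u'\rangle dt=\pm\Res_\lambda h_1(u,u')d\lambda$. Thus $\Lambda^\vee$ and $t\Lambda^\vee$ are the duals of $\Lambda$ for $h_1$ and $h_0$. The signs of the exponents give the inclusions, and hence $t\Lambda\subset\Lambda$. The rest is read off from the constituents.
\end{proof}

Replacing $(\langle\,,\rangle,\Lambda)$ by $(t\langle\,,\rangle,\Lambda^\vee)$ interchanges $V^0$ and $V^1$ with their forms. We call this \emph{exchanging the sides}.

For a block $B$ let $W_B=\bigoplus_{i\in B}W_i$. If $B$ is parallel or series, with boundaries $a<b$, put
\[
Q_m(u,u')=\sum_{i\in B}\frac{\varphi_i^m\,u_i\,\overline{u'_i}}{\prod_{l\in B,\,l\ne i}(\varphi_i-\varphi_l)}.
\]
By Lagrange interpolation,
\begin{equation}\label{eq:euler}
Q_m(t^i,t^j)=\begin{cases}0,&0\le m+i+j\le b-a-2,\\1,&m+i+j=b-a-1.\end{cases}
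\end{equation}
In particular, $\det Q_m=\pm\prod_{i\in B}\varphi_i^m$ in the basis of powers of $t$.

\begin{lemma}\label{lem:form}
There is an isometry $(W_B,h_{\sigma(a)})\cong(W_B,cQ_1)$ that is defined over $\kappa$ and commutes with $t$ and $\lambda$. Here $c=p_b$ in type C, and $c=p_b\lambda$ in types B and D.
\end{lemma}

\begin{proof}
Write $f$ as $\prod(t-\varphi_l)$ times a unit with constant term $\pm1/p_r$, and evaluate $f_t$ on a branch $i\in B$. The factors with $l\le a$ give $\varphi_i^a$. Those with $l>b$ give $p_r/p_b$ times an even power of $\lambda$. Both statements hold up to sign and up to an even series with constant term $1$. Such series, and even powers of $t$ and $\lambda$, are norms $u\bar u$. So $h_1\cong cQ_m$, where $m\equiv a+1$ in type C and $m\equiv a$ otherwise.
\end{proof}

\subsection{Standard lattices}

Let $V'$ be the space $V$ with its form multiplied by $t$ on every crossed block. The centralizer of $\gamma$, in either space, is $T=\{u\in W^\times\mid u\bar u=1\}$. Its group of components is
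\[
\Pi=\Bigl(\bigoplus_{i=1}^r\ZZ[i]\Bigr)\Big/\bigl([i]+[\iota i]\bigr)\cong\ZZ^\alpha\oplus\FF_2^\beta.
\]
The map $T\to\Pi$ records the order of $u$ on one branch of each pair, and the sign $u_i(0)$ for $i\in\beta$.

In the next lemma we regard a nontrivial tail as a finite series block ending at row $r$. Row $r$ is linked to row $r+1$ through a zero on side $\sigma(r)$. We replace this zero by $-1$ and call it $v^-$.

\begin{lemma}\label{lem:series}
Let $B$ be a series block with boundaries $a<b$. Then $W_B\subset V'$ contains a lattice $\Lambda_B$, defined over $\kappa$, with the following properties.
\begin{itemize}
\item[(1)] Its exponents are $(y_i)_{i\in B}$ for $h_1$ and $(-x_i)_{i\in B}$ for $h_0$.
\item[(2)] The residue forms at $v^+$ and $v^-$ are $\langle p_a\rangle$ and $\langle p_b\rangle$.
\item[(3)] We have $t\Lambda_B\subset\lambda\Lambda_B$. An element of $T$ preserves $\Lambda_B$ if and only if its signs on $B$ are all equal.
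\end{itemize}
\end{lemma}

\begin{proof}
Number the rows of $B$ from $1$ to $\ell$. After exchanging the sides, we may assume that $v^+$ is on side $1$. By Lemma~\ref{lem:form} and the definition of $V'$, we may take $h_1=cQ_1$ and $h_0=cQ_0$.

Lower $v^+$ by one and raise $v^-$ by one, and call the resulting rows $(\xi_i,\eta_i)$. They are paired and nonincreasing, with $\xi_i+\eta_i=s_i$. The links give
\begin{equation}\label{eq:links}
\xi_i=\xi_{i+1}\ \text{ for odd }i,\qquad\eta_i=\eta_{i+1}\ \text{ for even }i.
\end{equation}
Let $e_i\in W_i$ be the power of $\lambda$ with $\ord h_1(e_i,e_i)=\eta_i-1$. Then $\ord h_0(e_i,e_i)=-\xi_i-1$. Let $M$ be the lattice spanned by the $e_i$, and let $U$ be the space of polynomials in $t$ of degree less than $\lfloor\ell/2\rfloor$. Both are defined over $\kappa$. We put
\[
\Lambda_B=\lambda M+(M\cap U).
\]

We first find a basis. For even $j$, let $u_j$ be the product of the $t-\varphi_l$ over even $l\ne j$. These form a basis of $U$. The $e_i$-coordinate of $u_j$ vanishes for even $i\ne j$. For all other $i$, twice its order is
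\[
\vartheta_i+2s_i-\eta_i-2\min(s_i,s_j)+\ord c+1,\qquad\vartheta_i=\sum_{l=1}^\ell(-1)^l\min(s_i,s_l).
\]
The difference $\vartheta_i-\vartheta_{i+1}$ is $s_{i+1}-s_i$ for odd $i$ and zero for even $i$. So $\vartheta_i+\eta_i$ is independent of $i$ by \eqref{eq:links}. It equals $\eta_\ell$ when $\ell$ is even. Dividing $u_j$ by its $e_j$-coordinate, we obtain
\begin{equation}\label{eq:basis}
w_j=e_j+\sum_{i\text{ odd}}g_{ij}e_i,\qquad\ord g_{ij}=\max(\eta_j-\eta_i,\ \xi_i-\xi_j)\ge0.
\end{equation}
These vectors and the vectors $w_i=\lambda e_i$, for odd $i$, form a basis of $\Lambda_B$. If $i$ or $j$ is odd, \eqref{eq:basis} gives
\begin{equation}\label{eq:gram}
\ord h_1(w_i,w_j)\ge\max(\eta_i,\eta_j),\qquad\ord h_0(w_i,w_j)\ge\max(-\xi_i,-\xi_j).
\end{equation}

Suppose that $\ell$ is odd. By \eqref{eq:euler} both forms vanish on $U$, so \eqref{eq:gram} holds for all $i,j$. Hence the ordered exponents are termwise at least $(\eta_i)$ and $(-\xi_i)$. Since $M/\Lambda_B$ has length $(\ell+1)/2$, the two determinants have orders $1+\sum\eta_i$ and $1-\sum\xi_i$. So in each list exactly one term is raised, and by one. Paired exponents have even multiplicity, so by \eqref{eq:links} the raised terms are $\eta_1$ and $-\xi_\ell$. This proves (1). Each form has one symmetric residue form, and $\det(cQ_m)$ gives (2).

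Suppose that $\ell$ is even. Then $h_0$ vanishes on $U$, and the same argument gives the exponents $(-\xi_i)$. On $U$, the form $h_1$ is $c$ times the hermitian square of the top coefficient. By the computation above, $\ord h_1(w_i,w_j)=\eta_i+\eta_j-\eta_\ell-1$ for even $i,j$. For even $j<\ell$, subtract from $w_j$ the multiple of $w_\ell$ with the same top coefficient. The multiplier has order $\eta_j-\eta_\ell$. Now \eqref{eq:gram} holds for $h_1$ except at the entry $(\ell,\ell)$, which has order $\eta_\ell-1$. So $w_\ell$ splits off with this exponent, and its orthogonal complement still satisfies \eqref{eq:gram}. As before, the complement has exponents $\eta_1+1,\eta_2,\dots,\eta_{\ell-1}$. The constituent of exponent $\eta_\ell-1$ can be spanned by a $\kappa$-rational vector of $U$, so its residue form is $\langle p_b\rangle$. The determinant gives $\langle p_a\rangle$ for the other end.

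For (3), we have $t\Lambda_B\subset\lambda^2M\subset\lambda\Lambda_B$. The group $T$ acts on $M/\lambda M$ through its signs. It preserves the image of $\Lambda_B$ exactly when the signs are constant on the support of each vector \eqref{eq:basis} modulo $\lambda$. By \eqref{eq:links}, this support contains $j$ and its neighbors.
\end{proof}

Write $1_B=\sum_{i\in B}[i]$, and define
\[
N=\bigoplus_{B\text{ parallel}}\FF_2^B\ \oplus\bigoplus_{B\text{ finite series}}\FF_2\,1_B\ \subset\FF_2^\beta.
\]
Let $\partial:N\to A$ send a row of a parallel block to the sum of its two entries, and send $1_B$ to $v^+(B)+v^-(B)$ for a series block. We identify $H^1(\kappa,\FF_2)$ with $\kappa^\times/\kappa^{\times2}$.

\begin{proposition}\label{prop:lattice}
The space $V'$ contains a $\gamma$-stable lattice $\Lambda$ with Jordan types $(\bd^0;\bd^1)$, defined over $\kappa$, such that the following hold.
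\begin{itemize}
\item[(1)] Its stabilizer in $T$ is the preimage of $N$, and maps to $A$ by $\partial$.
\item[(2)] Each $R_v$ is an orthogonal sum of contributions of the blocks. A series block gives a line $\langle p_a\rangle$ at $v^+$ and, unless it is the tail, a line $\langle p_b\rangle$ at $v^-$. A row $i$ of a parallel block gives a line on each side, and the two norms have ratio $c_i$. A pair in an odd block gives a plane whose isotropic lines correspond to its two branches. Contributions to a zero part are omitted. The stabilizer acts on each of these lines by the value $u_i(0)$ on a corresponding branch, and trivially on the line of the tail.
\item[(3)] The $A$-torsor defined by the residue has class
\[
\ga_0=\sum_{B\text{ not even}}\bigl(p_a\otimes v^+(B)+p_b\otimes v^-(B)\bigr)\in H^1(\kappa,A),
\]
where the tail has no second term.
\end{itemize}
\end{proposition}

\begin{proof}
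We take an orthogonal sum over the blocks and use Lemma~\ref{lem:dictionary}. On finite series blocks we use Lemma~\ref{lem:series}.

On a parallel, even or odd block with row $(x,y)$, we take $\bigoplus\lambda^m\Bbbk[\![\lambda]\!]$, with $m$ chosen so that $h_1$ has exponent $y$. Then $h_0$ has exponent $-x$. We must check that the parity allows this. By Lemma~\ref{lem:base}, $\ord(\nu/f_t)$ is free on a parallel block, paired on an even block, and congruent to $a$ on an odd block. In the last case $t$ has odd order, and $y\equiv a$ exactly when the block is straight. So $m$ exists in $V'$.

For a trivial tail, $V_0=\langle p_rt^r\rangle$ has a lattice giving one part $1$ on side $\sigma(r)$. For a nontrivial tail $B$ we glue $\Lambda_B$ to $V_0$. After exchanging the sides, we may assume that the exponent $-1$ belongs to $h_1$ and that $V_0$ contains a vector $v_0$ of norm $p_r/t$. Put
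\[
\Lambda^+=\Lambda_B\oplus\Bbbk[\![t]\!]v_0,\qquad\Lambda^-=\Lambda^+\cap(\Lambda^+)^\vee.
\]
The form $\Res\langle\,,\rangle dt$ on $\Lambda^+/\Lambda^-$ is $\langle p_r,p_r\rangle$, so its two isotropic lines are defined over $\kappa$. Let $\Lambda'$ be the preimage of one of them. The lattice $\Lambda^-$ contains $\gamma\Lambda^+$, $t\Lambda^+$ and $t(\Lambda^+)^\vee$. Hence $\Lambda'$ is $\gamma$-stable and $t\Lambda'^\vee\subset\Lambda'\subset\Lambda'^\vee$.

On side $1$, the module $\Lambda'^\vee/\Lambda'$ is that of the constituents of $\Lambda_B$ with nonnegative exponent. For side $0$, choose the linear form $\varepsilon:\Lambda_B\to\Bbbk$ with $u+\varepsilon(u)v_0\in\Lambda'$. The map $u\mapsto u+\varepsilon(u)v_0$ commutes with $\gamma$ and preserves $\Res t^{-1}\langle\,,\rangle dt$. It induces an isometry $\Lambda_B/t\Lambda_B^\vee\to\Lambda'/t\Lambda'^\vee$, since the dimensions agree. So $\Lambda'$ has the required Jordan types. The element $1_B$ exchanges the two isotropic lines, so it does not preserve $\Lambda'$.

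This proves (1) and (2). The class in (3) is given by the discriminants of the $R_v$. For series blocks these were found above. For a parallel block, Lemma~\ref{lem:form} gives $p_ap_b^{b-a+1}$ on side $\sigma(a)$ and $p_b^{b-a}$ on the other side. For an odd block only one side contributes, and $\det h_1/\det h_0=\prod_{i\in B}\varphi_i$ gives $p_ap_b$.
\end{proof}

\subsection{The Galois action}

A \emph{standard lattice} in $V$ is the image of $\Lambda$ under an isometry $V'\to V$ over $\Bbbk$ given by an element of $W^\times$. Let $\sF_X$ be the set of standard lattices with a reduction of their $A$-torsor to $A'$. Both $\Pi$ and $\Gal(\Bbbk/\kappa)$ act on it. Put
\[
N_X=\{z\in N\mid\partial z\in A'\}.
\]
Let $N_0\subset N_X$ be the sum of the even weight subgroups of the parallel blocks. The Galois group acts trivially on $N/N_0$. For a parallel block $B$, let $\epsilon_B\in N/N_0$ be the class of any of its rows.

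For an odd or series block $B$, the solutions of $u\bar u=t$ in $W_B$, modulo the neutral component of $T$, define a class $t_B\in H^1(\kappa,\Pi)$. If $B$ is series, $t_B$ is the torsor of square roots $(\sqrt{c_i})_{i\in B}$. If $B$ is odd, the orders of $u$ on the two branches of a pair have odd sum. So $t_B$ is the torsor $\prod(\ZZ+\frac12)$, with one factor for each pair, on which the Galois group acts by signed permutations. Define
\begin{equation}\label{eq:tau}
\tau=\sum_{B\text{ crossed}}t_B+\sum_{(B,j)}p_j\otimes\epsilon_B\ \in H^1(\kappa,\Pi/N_0).
\end{equation}
The second sum runs over the parallel blocks $B$ of positive size and their crossed tight boundaries $j$. With the same range of summation, put
\[
\ga=\ga_0+\sum_{(B,j)}p_j\otimes\partial\epsilon_B.
\]

\begin{proposition}\label{prop:galois}
The class $\ga$ is a homomorphism $\Gal(\kappa_w/\kappa)\to A$. Let $\kappa_X\subset\kappa_w$ be the fixed field of $\ga^{-1}(A'+\partial N)$. Then $\kappa_X$ is the field of definition of each $\Pi$-orbit $\sF^\circ_X\subset\sF_X$. This orbit is a $\Pi/N_X$-torsor with class
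\[
\tau+\sum_l\pi_l\otimes z_l\in H^1(\kappa_X,\Pi/N_X),
\]
for some $z_l\in N/N_0$ and $\pi_l\in\kappa^\times$ with $\sqrt{\pi_l}\in\kappa_w$.
\end{proposition}

\begin{proof}
Consider the two terms of $\ga_0$ at a tight boundary $j$. The end of an odd or series block is the entry shared by rows $j$ and $j+1$. The end of a parallel block is this entry if $j$ is not crossed, and differs from it by $\partial\epsilon_B$ if $j$ is crossed. So all terms of $\ga$ at tight boundaries cancel; next to the zero rows of type C, the shared entry is zero. The remaining $p_j$ are squares in $\kappa_w$.

Standard lattices with a trivialization of their $A$-torsor form a torsor under
\[
\Omega=(\Pi\times A)/\{(z,\partial z)\mid z\in N\}.
\]
The isometries $V'\to V$ form a $T$-torsor whose image in $H^1(\kappa,\Pi)$ is the first sum in \eqref{eq:tau}. By Proposition~\ref{prop:lattice}, our $\Omega$-torsor has class $(\sum t_B,\ga_0)$, which equals $(\tau,\ga)$. Its quotient by $A'$ is $\sF_X$.

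The $\Pi$-orbits therefore form a torsor under $A/(A'+\partial N)$ with class $\ga$, and this determines their field of definition. On $\Gal(\kappa_w/\kappa_X)$, the map $\ga$ takes values in $(A'+\partial N)/A'=N/N_X$. Lift it to $N/N_0$, which is possible since these groups are $\FF_2$-vector spaces. The lift is the sum $\sum\pi_l\otimes z_l$.
\end{proof}

\begin{definition}
The \emph{Hitchin base} $\bA_X$ is the normalization of the closure of $\bH_w$ in $\kappa_X$.
\end{definition}

The square roots that generate $\kappa_X$ generalize the new Pfaffians of \cite{WWW25}.

\section{Generic Hitchin Fibers}

\subsection{Prym stacks}

Let $\Sigma'=\overline\Sigma/\iota$. The fixed locus $\Ram$ contains $\beta$, with equality in type D. Let $\sL$ be a line bundle on $\overline\Sigma$ with a trivialization of $\Nm\sL$ on $\Sigma'$. At each fixed point, the square roots of the trivialization form an $\FF_2$-torsor. For a Galois-stable subgroup $H\subset\FF_2^{\Ram}$, let $\sP_H$ be the Picard stack of such $\sL$ with a reduction of the resulting $\FF_2^{\Ram}$-torsor to $H$. It has dimension $d$, finitely many components and finite automorphism groups.

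The map $\mathcal M\mapsto\mathcal M\otimes\iota^*\mathcal M^{-1}$ sends line bundles on $\overline\Sigma$ to $\sP_0$, and hence to every $\sP_H$. Let $\mu(P)$ be the image of $\sO(P)$ for $P\in\overline\Sigma$. Let $H^\perp$ be the annihilator of $H$ for the standard pairing.

\begin{lemma}\label{lem:duality}
There is an isomorphism $\sP_H\cong\Hom(\sP_{H^\perp},B\Gm)$ that sends $\mu(P)$ to the homomorphism $\sL\mapsto\sL_P$.
\end{lemma}

\begin{proof}
A unit of norm one is locally of the form $u/\bar u$ exactly when it equals $1$ at the fixed points. So $\sP_0$ is the cokernel of the pullback map from the Picard stack of $\Sigma'$ to that of $\overline\Sigma$. Likewise, $\sP_H$ is the cokernel of $\mu:H\to\sP_0$.

The Picard stack of a curve is self-dual under the Deligne pairing. For this pairing, pullback is dual to the norm and $\langle\sO(P),\sL\rangle=\sL_P$. Duality turns cokernels into kernels. So the dual of $\sP_0$ is the kernel of $\Nm$. The dual of $\sP_H$ is the kernel of the evaluation map from there to $B(\FF_2^{\Ram}/H^\perp)$, which is $\sP_{H^\perp}$. All these stacks are reflexive \cite[Appendix A]{CZ17}.
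\end{proof}

\subsection{The generic fiber}

Put $H_X=N_X$ in types B and D, and $H_X=N_X\oplus\FF_2^{\Ram\setminus\beta}$ in type C. Applied to the points over $q$, the map $\mu$ gives a homomorphism $\Pi/N_X\to\sP_{H_X}$.

\begin{theorem}\label{thm:fiber}
The stack $\Higgs_X$ has pure dimension $2d$, and its image in $\bH$ has the same closure as $\bH_w$. Its generic fiber is a stack over $\kappa_X$. As such, it is the $\sP_{H_X}$-torsor induced from $\sF_X^\circ$ by $\mu$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:base}(2), the usual spectral correspondence \cite{Hit87,Hit07} applies away from $q$. There, all Higgs bundles with invariants $f$ are locally isomorphic. Their automorphisms are the units of norm one on $\overline\Sigma$, which in type B must equal $1$ at the fixed points.

Glue a point of $\sF_X^\circ$ to the Hitchin section. By Proposition~\ref{prop:lattice}(1), the objects that are locally isomorphic to the result form a $\sP_{H_X}$-torsor. Moving the lattice by an element of $\Pi$ translates the object by the image of that element under $\mu$. So the generic fiber contains the torsor in the statement. Spreading it out gives a constructible locus $\mathbf S\subset\Higgs_X$. It has dimension $2d$ by Lemma~\ref{lem:base}(3).

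We claim that $\mathbf S$ is dense. Pass to the finite \'etale cover of $\Higgs_X$ defined by $Z'\cap L^\circ$. This cover maps to the stack $\Bun$ of torsors under the connected parahoric group scheme, and $2d=2\dim\Bun+\dim X$. The components of $\Bun$ are indexed by $\pi_1(G)$ \cite{Hei10}. Each is a quotient, with finite fibers and finite relative stabilizers, of the stack of torsors under a parahoric group scheme of the simply connected cover of $G$. So by \cite[\S3]{BKV19}, $\Bun$ is very good: for $j>0$, the locus where $\dim\operatorname{Aut}E=j$ has codimension greater than $j$.

Over this locus the fibers have dimension at most $\dim\Bun+j+\dim X$, so its preimage has dimension less than $2d$. Every irreducible component has dimension at least the expected dimension $2d$. Where $\operatorname{Aut}E$ is finite, Serre duality shows that the residue can be prescribed freely. The cover is there an affine bundle over a bundle with connected fiber $L^\circ/(Z'\cap L^\circ)$. Thus it has exactly one irreducible component over each component of $\Bun$, of dimension $2d$. The preimage of $\mathbf S$ is stable under Hecke modifications at general points of $\overline\Sigma$, and these permute the components of $\Bun$ transitively. So it has dimension $2d$ in each component, and the claim follows.

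Finally, suppose that the generic fiber has a point outside $\mathbf S$. The objects locally isomorphic to it also lie outside $\mathbf S$. They are the torsors under a smooth model of the same torus, and this model maps to the N\'eron model. So they form a family of dimension at least $d$. The complement of $\mathbf S$ would then have dimension at least $2d$, which is impossible.
\end{proof}

For a nilpotent orbit of type D with $A'=A$, the series blocks are the blocks of type D2 in \cite{WWW25}. We have $H_X=H_X^\perp$ exactly when each of them has two rows, that is, when the orbit is special. This agrees with \cite{WWW25}.

\begin{remark}\label{rem:general}
An arbitrary conjugacy class defines a Hitchin system through a parahoric subgroup and a nilpotent orbit of its reductive quotient. A cover of the class gives a cover $X_1$ of that orbit. The parahoric subgroup is the preimage of a parabolic subgroup $Q\subset L$ for a suitable $\Lambda$. Let $X$ be the open $L$-orbit in $L\times_Q(X_1\times\mathfrak u_Q)$. Then $\Higgs_X$ is open in this Hitchin system, and by the count above its complement has smaller dimension. By the last paragraph of the proof, the two have the same generic fiber. So our results cover all conjugacy classes, and in particular all parabolic Hitchin systems.
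\end{remark}

\section{The Dual Surface Operator}\label{sec:dual}

We fix $X$ and construct $(Y,\gb)$. The symbols $N$, $N_0$, $\sW$ and $\tau$ continue to refer to $X$. We write $N^Y$, $N_0^Y$, $A^Y$ and $\ga^Y$ for the objects attached to $Y$.

\subsection{The partitions}

The operator $Y$ will have the same fingerprint as $X$, with one block for each size. Let $m_s$ be the multiplicity of the size $s$. Odd and even blocks keep their kind. A $\beta$-size becomes a series block if it is parallel in $X$ and $m_s\ge2$. Every other $\beta$-size becomes a parallel block.

For odd $s$ we define a pair $P_s$ of sum $s$. Let $P_1=(1,0)$ if $r$ is even, and $P_1=(0,1)$ if $r$ is odd. For even $s>0$, obtain $P_{s+1}$ from $P_{s-1}$ as follows.
\begin{itemize}
\item If $m_s$ is odd, add $(1,1)$.
\item If $m_s>0$ is even and $s$ is parallel in $Y$, add $2$ to the paired entry.
\item Otherwise, add $2$ to the free entry.
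\end{itemize}
Strictly between $P_{s-1}$ and $P_{s+1}$ there is a unique free pair in the first two cases, and a unique paired pair in the first and third cases. Let $P_s$ be the free pair if $s$ is parallel in $Y$, and the paired pair otherwise.

The rows of $Y$ of size $s$ are $m_s$ copies of $P_s$. For a series block we replace the first copy by $P_{s+1}$ and the last by $P_{s-1}$. If $G^\vee$ has type B, we add a final row $P_1$. For odd $s$, let $v_s$ be the free entry of $P_s$, labeled by its side.

\begin{lemma}\label{lem:dual}
These rows define a pair of partitions for $G^\vee$ with the blocks described above, and with a trivial tail in type B. No block or tight boundary is crossed. Moreover, for each even $s>0$ there is a character $\chi_s:A^Y\to\FF_2$ with the following property.
\begin{itemize}
\item[(1)] If $s$ is parallel in $Y$, then $\chi_s\partial$ is the sum of the coordinates of size $s$.
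\item[(2)] If $s$ is series in $Y$, then $\chi_s\partial$ is the common value of these coordinates.
\item[(3)] If $s$ is not a $\beta$-size, then $\chi_s\partial=0$ and $\chi_s\ga^Y=p_{j(s)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The rows are nonincreasing. In each intended block, each paired value occurs an even number of times on each side. So the partitions have the right type, and the links respect the intended blocks. The second entry of $P_s$ is congruent to $j(s)$ for odd $s$. Hence odd and series blocks are straight. At a tight boundary of level $s$ the shared entry is $v_s$, so the boundary is not crossed. In particular $\ga^Y=\ga_0^Y$.

In orthogonal types, the sum of the $y_i$ over a block is congruent to its number of rows. Since $r$ is even in type D, and the final row has $y\equiv r$ in type B, the dimension of $V^1$ is even.

Suppose that $s$ is parallel in $Y$ and $m_s$ is even. Then one entry of $P_s$ is positive and occurs in no other block. We take its coordinate for $\chi_s$. In all other cases there is a paired pair between $P_{s-1}$ and $P_{s+1}$. Let $\chi_s$ be the sum of the coordinates of the vertices that exceed the entry of this pair on their side. It counts all free entries of the blocks of size greater than $s$, and none from the smaller blocks. If $s$ is a $\beta$-size, it counts exactly one of the two free entries of its block. This gives the values of $\chi_s\partial$. In case (3), the formula for $\ga_0^Y$ telescopes to $p_{j(s)}$.
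\end{proof}

\subsection{The cover}

Let $N_X^\perp$ be the annihilator of $N_X$ in $\FF_2^\beta$. The exchange of parallel and series blocks gives
\[
N_0^Y\subset N^\perp\subset N_X^\perp\subset N_0^\perp=N^Y.
\]
We define the cover $Y$ by the subgroup
\[
A'_Y=\partial(N_X^\perp)+\ga^Y\bigl(\Gal(\kappa_w/\kappa_X)\bigr)\subset A^Y.
\]

\begin{proposition}\label{prop:cover}
We have $\kappa_Y=\kappa_X$ and $H_Y=H_X^\perp$. The generic fiber of $\Higgs_Y$ is the trivial $\sP_{H_Y}$-torsor.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual}(1) and (2), the kernel of $\partial$ on $N^Y$ is $N_0^Y$. By Lemma~\ref{lem:dual}(3), the map $\ga^Y$ embeds $\Gal(\kappa_w/\kappa)$ in $A^Y/\partial N^Y$. Hence $N_Y=N_X^\perp$ and $\kappa_Y=\kappa_X$. Since $Y$ has no crossed blocks, $V'=V$, and the lattice of Proposition~\ref{prop:lattice} is a standard lattice defined over $\kappa$. Over $\kappa_X$ its $A^Y$-torsor reduces to $A'_Y$. This gives a rational point of $\sF_Y$, and Theorem~\ref{thm:fiber} applies.
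\end{proof}

\subsection{The B-field}

The Clifford group is a central extension of the orthogonal group by $\Gm$. So every orthogonal representation $\rho$ of the stabilizer $Z'$ of $Y$ defines a B-field. If a central extension $\widetilde J$ of a group $J$ of multiplicative type by $\Gm$ is commutative, its splittings form a torsor under the character group $X^*(J)$.

\begin{lemma}\label{lem:clifford}
Let a group $J$ of multiplicative type act on a quadratic space $R$ over $\kappa_X$. Suppose that over $\Bbbk$ the space $R$ is the orthogonal sum of a subspace with trivial action and of planes $R_i$, $i\in I$, permuted by the Galois group. Suppose that $J$ acts on the isotropic lines of $R_i$ by characters $\pm\psi_i$. Then the pullback $\widetilde J$ of the Clifford group is commutative. Its torsor of splittings is induced from $(\ZZ+\frac12)^I$ by the map $\ZZ^I\to X^*(J)$ given by the $\psi_i$.
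\end{lemma}

Here the Galois group acts on $\ZZ^I$ through its action on the isotropic lines. If $2\psi_i=0$ for all $i$, the torsor is therefore induced from that of square roots of the discriminants of the $R_i$.

\begin{proof}
The group $J$ maps to the torus $\prod\SO(R_i)$, whose character group is $\ZZ^I$. The preimage of this torus in the even Clifford group is again a torus. Its characters of weight one on $\Gm$ are the translates by $\ZZ^I$ of the spin weight $(\frac12,\dots,\frac12)$.
\end{proof}

Let $\sV$ consist of the $v_s$ with $s\in\sW$, together with both entries of $P_s$ whenever $s$ is a size in a crossed series block of $X$. Two entries $v_s$ and $v_{s'}$ can coincide only if all even numbers between $s$ and $s'$ are sizes in series blocks of $X$. So Lemma~\ref{lem:W} shows that
\begin{equation}\label{eq:V}
v_s\in\sV\iff s\in\sW.
\end{equation}
A free entry can be zero only when $X$ has type B, and it is then $v_1\notin\sV$. Thus $\sV$ is a set of vertices of $Y$. Regard each $\chi_s$ as a one-dimensional orthogonal representation, and put
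\[
\rho_1=\bigoplus_{v\in\sV}R_v\ \oplus\ \bigoplus_{(B,j)}\chi_{s(B)}.
\]
The second sum has the same range as in \eqref{eq:tau}, and $s(B)$ is the size of $B$.

\begin{theorem}\label{thm:mirror}
There is a sum $\rho_2$ of characters of $A'_Y$ such that $Y$ and the B-field $\gb$ of $\rho=\rho_1\oplus\rho_2$ have the properties stated in Theorem~\ref{intro:mirror}, with $\sP=\sP_{H_X}$.
\end{theorem}

\begin{proof}
The equality of bases and property (1) follow from Theorem~\ref{thm:fiber}, Lemma~\ref{lem:duality} and Proposition~\ref{prop:cover}.

Take the rational point of $\sF_Y$ found in Proposition~\ref{prop:cover}. Its $Z'$-torsor twists $\rho_1$ into a quadratic space $R$ over $\kappa_X$. By Proposition~\ref{prop:lattice}(2), the stabilizer of this point in $T$ acts on $R$ through the values $u_i(0)$. These values form a group $J$ of multiplicative type, with
\[
J_\Bbbk=\Gm^\alpha\times N_X^\perp,\qquad X^*(J)=\Pi/N_X.
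\]
By \eqref{eq:V} and Lemma~\ref{lem:W}, the space $R$ is the orthogonal sum of the following pieces. We apply Lemma~\ref{lem:clifford} to each.
\begin{itemize}
\item A crossed odd block $B$ of $X$ gives one plane for each pair, with characters $\pm[i]$. Its class is $t_B$.
\item A crossed series block $B$ of $X$ becomes a union of parallel blocks of $Y$, with all their entries in $\sV$. Each row $i$ gives a plane with character $[i]$ and discriminant $c_i$. The class is again $t_B$.
\item A pair $(B,j)$ in \eqref{eq:tau} gives two lines with character $\epsilon_B$. One is an end of the block of $Y$ of size $s(B)$, with form $\langle p_j\rangle$. The other comes from $\chi_{s(B)}$ and has form $\langle\pi\rangle$, where $\pi=\chi_{s(B)}\ga^Y$. The class is $p_j\otimes\epsilon_B+\pi\otimes\epsilon_B$, and $\sqrt\pi\in\kappa_w$.
\item The tail of $Y$, if present, gives at most one line, with trivial action.
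\end{itemize}
So the torsor of splittings for $\rho_1$ differs from $\tau$ by a sum of terms $\pi\otimes z$ with $\sqrt\pi\in\kappa_w$ and $z\in N/N_0$. By Proposition~\ref{prop:galois}, it differs from $\sF_X^\circ$ by a sum of the same kind.

Consider one such term. By Lemma~\ref{lem:dual} there are characters $\chi$ and $\chi'$ of $A^Y$ such that $\chi\partial$ is the pairing with $z$, while $\chi'\partial=0$ and $\chi'\ga^Y=\pi$. The representation $\chi\oplus(\chi+\chi')$ gives a plane with character $z$ and discriminant $\pi$, so its class is $\pi\otimes z$. Let $\rho_2$ be the sum of these representations over all the terms. For $\rho=\rho_1\oplus\rho_2$, the extension $\widetilde J$ is commutative and its torsor of splittings is $\sF_X^\circ$.

Our rational point identifies the generic fiber of $\Higgs_Y$ with $\sP_{H_Y}$. Restriction to the points over $q$ gives a homomorphism $\sP_{H_Y}\to BJ$. The orthogonal bundle defined by $\rho$ is the constant quadratic space twisted by this $J$-torsor. Hence $\gb$ is the product of a constant gerbe and the pullback of the commutative extension $B\widetilde J\to BJ$. This is (2).

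A splitting of $\widetilde J$ splits the pulled back extension. Changing it by $[i]$ changes the result by the homomorphism that evaluates $\sL$ at the $i$-th point over $q$. By Lemma~\ref{lem:duality}, this homomorphism is $\mu([i])\in\sP_{H_X}$. So the torsor of splittings is induced from $\sF_X^\circ$ by $\mu$. By Theorem~\ref{thm:fiber}, this is the generic fiber of $\Higgs_X$, which proves (3).
\end{proof}

\begin{example}
The semisimple class $([1^{2n-2}];[1^2])$ of $\Sp_{2n}$ has an even block of size $2$ and a straight odd block of size $1$. Here $P_1=(1,0)$ and $P_2=(2,0)$. The dual is the minimal unipotent class $[2^2,1^{2n-3}]$ of $\SO_{2n+1}$ with trivial B-field, in agreement with \cite{GW10}.
\end{example}

\begin{example}
The non-special orbit $[3,2^2,1]$ of $\SO_8$ is a single straight series block with sizes $(2,2,2,2)$. Its generic fiber is not self-dual \cite{WWW25}. Here $N_X=\FF_2\,1_B$, $P_2=(1,1)$ and $A'_Y=0$. The dual is the double cover $\SO_8/(\SO_4\times\SO_4)$ of a semisimple class, with trivial B-field.
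\end{example}

\section{Rigid Surface Operators}

The class with partitions $(\bd^0;\bd^1)$ is \emph{rigid} if, on each side, consecutive entries (including the zeros) differ by at most one and no vertex has multiplicity exactly two. See \cite[\S7.3]{CM93} and \cite{GW10,Wyl09}.

\begin{definition}
Let $I$ be a nonzero isotropic subspace of $V^0$ or $V^1$, with stabilizer $Q\subset L$. Let $Y_1$ be an equivariant cover of a nilpotent orbit of the Levi factor of $Q$, with zero component in $\mathfrak{gl}(I)$, and let $\gb_1$ be a B-field on it. A pair $(Y,\gb)$ is \emph{induced} if, for some such data, $Y$ is the open orbit in $L\times_Q(Y_1\times\mathfrak u_Q)$ and $\gb$ is the pullback of $\gb_1$. Otherwise it is \emph{rigid}.
\end{definition}

For trivial $\gb$, this is the birational rigidity of covers studied in \cite{LMM21}.

\begin{lemma}\label{lem:gaps}
Suppose that $X$ covers a rigid class. Then the partitions of $Y$ have the following properties.
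\begin{itemize}
\item[(1)] No vertex has multiplicity exactly two.
\item[(2)] If two consecutive entries on one side differ by more than one, they are free entries $m+2$ and $m$. Exactly one of them lies in $\sV$, and each is zero or has multiplicity at least three.
\end{itemize}
\end{lemma}

\begin{proof}
Consecutive distinct rows of $X$ differ by $(1,0)$, $(0,1)$ or $(1,1)$. So each finite series block of $X$ has a single size and at least three rows, and the tail is trivial. No two parallel blocks are adjacent, even if the zero rows of type C are counted as one. Call an odd $s$ \emph{occupied} if $X$ has a row of sum $s$. An occupied $s$ lies in $\sW$ exactly when the free entry of that row is not on side $\sigma(j(s))$.

Let $s$ be occupied. We show that $v_s$ is zero or has multiplicity at least three in $Y$. If a finite series block of $X$ has a row of sum $s$, the corresponding parallel block of $Y$ contains $v_s$ at least three times. If the tail has such a row, then $v_s=v_1=0$. Otherwise $X$ has an odd block of size $s$, and we may assume that it has two rows. Its free entry then occurs in a neighboring row, which is free. This row is a zero row of type C or belongs to a parallel block. Accordingly, the tail or a block of size $s\pm1$ gives a third copy of $v_s$ in $Y$.

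If $s$ is not occupied, then $v_s$ occurs at most once in $Y$, because parallel blocks of $X$ are not adjacent. Any vertex of $Y$ other than the $v_s$ comes from a series block of $X$, so it has multiplicity at least three. This proves (1).

Put $P_0=(0,0)$. Consecutive pairs $P_s$ differ by a unit vector, so a jump can occur only where some $P_s$ is not a row of $Y$. There are three cases.

\emph{Case 1: an even $s$ with $0<s<s_1$ is not a size.} Then $X$ has adjacent rows of sums $s\pm1$, which differ by $(1,1)$. Their free entries are on opposite sides, so exactly one of $s\pm1$ lies in $\sW$. This proves (2) for $v_{s+1}$ and $v_{s-1}$. If $P_{s\pm1}$ is not a row of $Y$, then $P_{s\pm2}$ is a free row coming from a series block of $X$, or a zero row coming from its tail. A jump on the other side requires this for both signs. The two entries then lie in $\sV$ according as $s\pm1\in\sW$, and (2) holds again.

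\emph{Case 2: $s$ is the size of a parallel block of $X$ with two rows.} Each entry of this block occurs in a third row. So one entry is shared with the row above and the other with the row below. Hence $s\pm1$ are occupied, and exactly one of them lies in $\sW$. The jump is between $v_{s+1}$ and $v_{s-1}$.

\emph{Case 3: $s$ is odd, $P_s$ is not a row, and $P_{s\pm1}$ are rows, both paired or both free.} If both were paired, $X$ would have two adjacent distinct paired rows. So both are free. In $X$, each of the sizes $s\pm1$ is then a series block or a single free row, where the tail accounts for size $0$. They are not both single rows. They are not both series blocks either, since the shared end would have multiplicity two.

So, for some $\varepsilon=\pm1$, the size $s+\varepsilon$ is a series block and $s-\varepsilon$ is a single row. Their shared entry occurs in a third row, which has sum $s-2\varepsilon$. Thus $s$ and $s-2\varepsilon$ are occupied, with free entries on the same side. Since $j(s)\not\equiv j(s-2\varepsilon)$, exactly one of them lies in $\sW$. The jump is between $v_{s-2\varepsilon}$ and an entry of $P_{s+\varepsilon}$. That entry is zero or has multiplicity at least three, and it lies in $\sV$ exactly when $s\in\sW$.
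\end{proof}

\begin{theorem}\label{thm:rigid}
If $X$ covers a rigid class, then $(Y,\gb)$ is rigid.
\end{theorem}

\begin{proof}
Suppose that $(Y,\gb)$ is induced, with $\dim I=k$. Let $e$ be the nilpotent element of $Y$ on the side containing $I$, and $e_1$ the induced element on $I^\perp/I$. The Jordan type of $e$ is obtained from that of $e_1$ by adding $2$ to the first $k$ entries and collapsing \cite[Theorem 7.3.3]{CM93}. A nontrivial collapse creates a vertex of multiplicity exactly two, which Lemma~\ref{lem:gaps}(1) excludes. So there is a jump after the $k$-th entry, between free entries $m+2$ and $m$ as in Lemma~\ref{lem:gaps}(2).

We have $I\subset\ker e$, and $\operatorname{rank}e_1^m=\operatorname{rank}e^{m+1}-k$. The image of $e_1^m$ contains $(\operatorname{im}e^{m+1}+I)/I$. Hence $I=\ker e\cap\operatorname{im}e^{m+1}$.

Suppose that $m>0$. The subgroup $\SO(R_{m+2})\times\SO(R_m)$ of $Z'$ then acts on $I^\perp/I$ through its block diagonal embedding in $\SO(R_{m+2}\oplus R_m)$, which is a factor of the centralizer of $e_1$. Central extensions of $\GL(I)$ by $\Gm$ split. A special orthogonal group in dimension at least three has exactly one nontrivial such extension, namely the Clifford group. So a B-field pulled back from $Y_1$ is trivial on both $\SO(R_{m+2})$ and $\SO(R_m)$, or on neither. But $\gb$ is nontrivial on exactly one of them, since exactly one of the two vertices lies in $\sV$.

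Suppose that $m=0$. Then $\SO(R_2)$ acts trivially on $I^\perp/I$, so a pulled back B-field is trivial on it. But the vertex $2$ lies in $\sV$ and has multiplicity at least three, so $\gb$ is nontrivial on it. Both cases are contradictory.
\end{proof}

\begin{example}\label{ex:orphan}
Consider the rigid class $([2^2,1];[1^4])$ of $\SO_9$, of dimension $24$. Its rows are
\[
(2,1),\ (2,1),\ (1,1),\ (0,1).
\]
It has a crossed odd block of size $3$, a parallel block of size $2$ and a trivial tail. The only rigid class of dimension $24$ in $\Sp_8$ is $([2,1^2];[2,1^2])$. Its sizes are $(4,2,2)$, so it has a different Hitchin base.

Our rule gives $P_1=(0,1)$, $P_2=(0,2)$, $P_3=(1,2)$ and $\sW=\{3\}$. So $Y$ has partitions $([1^2];[2^3])$, and the reductive part of the centralizer is $\Sp_2\times\Or_3$. The representation $\rho$ is the sum of the standard representation of $\Or_3$ and its determinant. If $X$ is the class in $\SO_9$, then $Y$ is the double cover of $([1^2];[2^3])$. If $X$ is the class in $\Spin_9$, regarded as a double cover, then $Y$ is the class $([1^2];[2^3])$ itself.

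The closure of the orbit $[2^3]$ is resolved by the cotangent bundle of the Lagrangian Grassmannian. So this class does not appear in the list of rigid classes. The B-field does not extend to the resolution, and the pair $(Y,\gb)$ is rigid.
\end{example}

\begin{thebibliography}{WWW25}

\bibitem[AHH90]{AHH90} M.~R. Adams, J.~Harnad and J.~Hurtubise, \emph{Dual moment maps into loop algebras}, Lett. Math. Phys. \textbf{20} (1990).

\bibitem[BKV19]{BKV19} D.~Baraglia, M.~Kamgarpour and R.~Varma, \emph{Complete integrability of the parahoric Hitchin system}, Int. Math. Res. Not. (2019); arXiv:1608.05454.

\bibitem[Chu24]{Chu24} A.~Chua, \emph{Kazhdan--Lusztig map and Langlands duality}, arXiv:2403.07080.

\bibitem[CM93]{CM93} D.~H. Collingwood and W.~M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CZ17]{CZ17} T.-H. Chen and X.~Zhu, \emph{Geometric Langlands in prime characteristic}, Compos. Math. \textbf{153} (2017).

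\bibitem[DP08]{DP08} R.~Donagi and T.~Pantev, \emph{Torus fibrations, gerbes, and duality}, with an appendix by D.~Arinkin, Mem. Amer. Math. Soc. \textbf{193} (2008).

\bibitem[DP12]{DP12} R.~Donagi and T.~Pantev, \emph{Langlands duality for Hitchin systems}, Invent. Math. \textbf{189} (2012).

\bibitem[Ex25]{Ex25} \emph{Exact $S$-duality map for rigid surface operators}, preprint, arXiv:2512.08801.

\bibitem[FRW24]{FRW24} B.~Fu, Y.~Ruan and Y.~Wen, \emph{Mirror symmetry for special nilpotent orbit closures}, Sci. China Math. (2024).

\bibitem[GW08]{GW08} S.~Gukov and E.~Witten, \emph{Gauge theory, ramification, and the geometric Langlands program}, Current Developments in Mathematics 2006, International Press, 2008.

\bibitem[GW10]{GW10} S.~Gukov and E.~Witten, \emph{Rigid surface operators}, Adv. Theor. Math. Phys. \textbf{14} (2010); arXiv:0804.1561.

\bibitem[Hei10]{Hei10} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles}, Math. Ann. \textbf{347} (2010).

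\bibitem[Hit87]{Hit87} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987).

\bibitem[Hit07]{Hit07} N.~Hitchin, \emph{Langlands duality and $G_2$ spectral curves}, Q. J. Math. \textbf{58} (2007).

\bibitem[HT03]{HT03} T.~Hausel and M.~Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. \textbf{153} (2003).

\bibitem[Jac62]{Jac62} R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. \textbf{84} (1962).

\bibitem[LMM21]{LMM21} I.~Losev, L.~Mason-Brown and D.~Matvieievskyi, \emph{Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.

\bibitem[LS17]{LS17} C.~Li and B.~Shou, \emph{Rigid surface operator and symbol invariant of partitions}, arXiv:1711.03463.

\bibitem[Rei72]{Rei72} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

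\bibitem[Spa88]{Spa88} N.~Spaltenstein, \emph{Polynomials over local fields, nilpotent orbits and conjugacy classes in Weyl groups}, Ast\'erisque \textbf{168} (1988).

\bibitem[WWW24]{WWW24} B.~Wang, X.~Wen and Y.~Wen, \emph{Springer correspondence and mirror symmetries for parabolic Hitchin systems}, arXiv:2403.07552.

\bibitem[WWW25]{WWW25} B.~Wang, X.~Wen and Y.~Wen, \emph{On the generic fibers and true base of parabolic $\SO_{2n}$-Hitchin systems}, arXiv preprint, August 2025.

\bibitem[Wyl09]{Wyl09} N.~Wyllard, \emph{Rigid surface operators and S-duality: some proposals}, J. High Energy Phys. (2009); arXiv:0901.1833.

\end{thebibliography}

\end{document}
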